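\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{times}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corollarylet}[theoremlet]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Focal Radius, Normal Holonomy, and Local Symmetry]{Focal Radius,
Normal Holonomy, and Local Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C24}
\keywords{Focal Radius, Rigidity, Intermediate Ricci Curvature, Holonomy}

\begin{abstract}
Guijarro and Wilhelm proved that if $M$ is complete with $\Ric_k\geq k$, then
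submanifolds of dimension at least $k$ have focal radius at most
$\frac{\pi}{2}$, and that a closed submanifold can attain this bound only when
$M$ is covered by a standard sphere or projective space.

We give a short proof of both statements. The bound comes from the index form.
For the rigidity, we show that two natural norms on a space of Jacobi fields
agree by examining the extreme values of their ratio, and we deduce that $M$
is locally symmetric. The proof uses neither the transverse Jacobi equation,
nor the theory of regular focal loci, nor the classification of Riemannian
submersions from round spheres.
\end{abstract}

\maketitle

Fix $1\leq k\leq n-1$. For a Riemannian $n$--manifold, the condition
$\Ric_k\geq k$ means that $\sum_{i=1}^k\sec(u,e_i)\geq k$ whenever
$u,e_1,\dots,e_k$ are orthonormal. It interpolates between $\sec\geq1$ and
$\Ric\geq n-1$. Our purpose is to give a simpler proof of the following results
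of Guijarro and Wilhelm \cite{GW}.

\begin{theoremlet}\label{A}
Suppose that $M$ is complete with $\Ric_k\geq k$, and that $N\subset M$ is a
submanifold of dimension $m\geq k$.\smallskip

\noindent 1. If $v$ is a unit normal vector of $N$, then the multiplicities of
the focal points of $N$ on the geodesic $\exp(tv)$, $0<|t|\leq\frac\pi2$, add
up to at least $m-k+1$. So $N$ has focal radius at most $\frac\pi2$.\smallskip

\noindent 2. If the focal radius equals $\frac\pi2$, then the second
fundamental form of $N$ vanishes.
\end{theoremlet}

No completeness is required of $N$ here. When $N$ is closed, equality
determines the ambient metric.

\begin{theoremlet}\label{B}
Suppose that $M$ is complete with $\Ric_k\geq k$, and that some closed,
immersed submanifold $N$ of dimension at least $k$ has focal radius
$\frac\pi2$. Then $N$ is totally geodesic, and the universal cover of $M$ is
the unit sphere, or a complex, quaternionic, or Cayley projective space with
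its symmetric metric of curvature between $1$ and $4$.
\end{theoremlet}

\begin{corollarylet}\label{C}
If in addition $N$ has codimension one, then $M$ has constant curvature $1$.
\end{corollarylet}

In \cite{GW}, Theorem \ref{A} is derived from a comparison theory built on
Wilking's transverse Jacobi equation \cite{Wi2}. Theorem \ref{B}, stated there
for embedded $N$, is then proven on the model of the Diameter Rigidity Theorem
\cite{GG1}. Hebda's work \cite{Heb} on regular focal points gives the structure
of the focal set and splits the universal cover into two disk bundles. The
submanifold $N$ is identified by means of the classification of Riemannian
submersions from round spheres. That classification is due to Gromoll and Grove
\cite{GG2} and, for $\mathbb S^{15}\to B^8$, to Wilking \cite{Wi1}, whose proof
uses Morse theory on the free loop space.

None of these results is needed below. The main new step is Proposition
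\ref{norms}, which takes the place of the classification. A Jacobi field $J$
along a normal geodesic with $J(0)=J(\frac\pi2)=0$ can be measured by
$|J'(0)|$ or by $|J'(\frac\pi2)|$. At an extreme value of the ratio, a rotation
coming from the normal holonomy of $N$ produces a circle of geodesics whose
velocities trace a great circle at both ends. Each of these great circles has
length $2\pi$, so the extreme value is $1$. It follows that the Jacobi operator
is parallel along the geodesics of $N$. We then show that every geodesic of $M$
lies in some closed submanifold of focal radius $\frac\pi2$ and dimension at
least $k$. Hence $M$ is locally symmetric, and no global topology enters the
argument.

Several ingredients are borrowed. The test fields in the proof of Theorem
\ref{A} are the classical ones; Chow and Wan \cite[Lemma 3.2]{CW} use them in
both normal directions to bound the shape operator of a hypersurface under
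$\Ric_k\geq k$. The totally geodesic surfaces of Lemma \ref{hinge}, the
submersion of Lemma \ref{submersion}, and the dual submanifolds $A(p)$ of
Section \ref{sym sect} all appear in \cite{GW} and go back to \cite{GG1}. We
prove what we need about them. Lemma \ref{rotation} combines O'Neill's
description of conjugate points in the base of a submersion \cite{ON2} with an
integrated form of an observation exploited in \cite{GG2}: in constant
curvature, the $A$--tensor of two basic fields has constant length along each
fiber. Proposition \ref{norms} is modeled on the familiar fact that the orbit
of a Killing field through a critical point of its length is a geodesic. For a
different approach to the Diameter Rigidity Theorem that avoids loop spaces,
see Cao and Tang \cite{CT}.

After fixing notation, we prove Theorem \ref{A} in Part 1, which consists of
Section \ref{index sect}. Part 2, Sections \ref{normal sect}--\ref{sym sect},
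contains the proofs of Theorem \ref{B} and Corollary \ref{C}.

\section*{Notations and Conventions}

The manifold $M$ is always connected and complete, of dimension $n$, with
$\Ric_k\geq k$. Geodesics have unit speed, $\gamma_u$ is the one with initial
velocity $u$, and $U_pM$ is the unit sphere in $T_pM$. Submanifolds may be
immersed. We write $\nu(N)$ and $\nu^1(N)$ for the normal and unit normal
bundles of $N$, $\pr$ for their projections, and $R^\perp$ for the curvature of
the normal connection $\nabla^\perp$.

Let $v\in\nu^1_p(N)$, and let $S_vx=(\nabla_xv)^{TN}$ be the shape operator. For
$x\in T_pN$, let $E_x$ be the parallel field along $\gamma_v$ with $E_x(0)=x$.
The \emph{$N$--Jacobi fields} along $\gamma_v$ are the variation fields of
families of geodesics leaving $N$ orthogonally. Equivalently, they are the
Jacobi fields $J\perp\gamma_v'$ with $J(0)\in T_pN$ and $J'(0)^{TN}=S_vJ(0)$.
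The focal multiplicity of $t\neq0$ is the dimension of the space of those that
vanish at $t$. It is also the dimension of the kernel, at $v$, of the
differential of
\[
f_t:\nu^1(N)\longrightarrow M,\qquad f_t(v)=\gamma_v(t).
\]
Focal and conjugate points are counted with multiplicity.

Besides elementary Riemannian geometry, we use three textbook facts.\smallskip

\noindent\textbf{The Index Theorem} (\cite[Chapter 11]{BC}). On piecewise
smooth fields $V\perp\gamma_v'$ with $V(0)\in T_pN$ and $V(b)=0$, consider
\[
I_v(V)=\langle S_vV(0),V(0)\rangle+\int_0^b
\bigl(|V'|^2-\langle R(V,\gamma_v')\gamma_v',V\rangle\bigr)\,dt .
\]
The index of $I_v$ is the number of focal points in $(0,b)$, and its null space
consists of the $N$--Jacobi fields that vanish at $b$. A subspace on which
$I_v\leq0$ has dimension at most the number of focal points in $(0,b]$. If $b$
is not focal, then the number of focal points in $(0,b)$ is unchanged by small
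perturbations of $v$. When $N$ is a point, these are statements about conjugate
points.\smallskip

\noindent\textbf{O'Neill's formulas} (\cite{ON1}, \cite{ON2}). For a Riemannian
submersion, horizontal lifts of geodesics are geodesics. If $Y$ is a horizontal
field along a horizontal geodesic $\gamma$, then $Y'$ projects to the covariant
derivative of the projection of $Y$. If $\gamma'$ and $Y$ are orthonormal, then
their projections span a plane of curvature
$\sec(\gamma',Y)+3|(Y')^{\mathrm{vert}}|^2$.\smallskip

\noindent\textbf{Cartan's classification} (\cite{Hel}). A complete, simply
connected, locally symmetric space of positive sectional curvature is, up to
scale, a round sphere or a complex, quaternionic, or Cayley projective space
with its standard metric.

\part*{Part 1: Counting Focal Points}

\section{The Index Form in Both Directions}\label{index sect}

The shape operator disappears when the index forms of $\gamma_v$ and
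$\gamma_{-v}$ are added. This gives Theorem \ref{A}, along with a curvature
identity for use in Part 2.

\begin{proof}[Proof of Theorem \ref{A}]
Fix $v\in\nu^1_p(N)$ and write $\gamma=\gamma_v$. Using the index forms on
$[0,\frac\pi2]$, define two quadratic forms on $T_pN$ by
\[
b_\pm(x)=I_{\pm v}\bigl(\cos t\;E_x(\pm t)\bigr).
\]
Since $S_{-v}=-S_v$, and $\sin^2$ and $\cos^2$ have the same integral over
$[0,\frac\pi2]$,
\[
b_+(x)+b_-(x)=\int_{-\pi/2}^{\pi/2}\cos^2t\,
\bigl(|E_x|^2-\langle R(E_x,\gamma')\gamma',E_x\rangle\bigr)\,dt .
\]
Thus $b_++b_-$ has nonpositive trace on every $k$--plane in $T_pN$.

Let $a_\pm$ be the number of focal points of $\gamma_{\pm v}$ in
$(0,\frac\pi2]$. By the Index Theorem, $b_\pm$ is positive definite on a
subspace of codimension at most $a_\pm$. So $b_++b_-$ is positive definite on a
subspace of dimension at least $m-a_+-a_-$. Such a subspace contains no
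$k$--plane, and hence $a_++a_-\geq m-k+1$.

Now suppose that the focal radius is $\frac\pi2$. Then $I_{\pm v}\geq0$, so
$b_\pm\geq0$. Every vector of $T_pN$ lies in a $k$--plane, so the trace
condition forces $b_\pm=0$. Therefore $\cos t\,E_x(\pm t)$ lies in the null
space of $I_{\pm v}$ and is an $N$--Jacobi field. In other words,
\begin{equation}\label{rigid}
S_vx=0\quad\text{and}\quad R(E_x,\gamma')\gamma'=E_x
\ \text{ on }\left[-\tfrac\pi2,\tfrac\pi2\right]
\end{equation}
for every $x\in T_pN$.
\end{proof}

\part*{Part 2: The Equality Case}

Call a closed, connected, immersed submanifold of $M$ \emph{extremal} if it has
dimension at least $k$ and focal radius $\frac\pi2$. By Theorem \ref{A}, any
such submanifold is totally geodesic. In Sections
\ref{normal sect}--\ref{along sect}, $N$ is an arbitrary extremal submanifold
and $m=\dim N$.

Section \ref{normal sect} shows that $f_{\pi/2}$ has constant rank. In Section
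\ref{norm sect} we compare two norms on its kernel. From this we read off, in
Section \ref{along sect}, the curvature along $N$ and the conjugate points of
each $p\in N$. Section \ref{sym sect} produces enough further extremal
submanifolds to finish the proof.

\section{The Geodesics Normal to $N$}\label{normal sect}

The normal connection splits the tangent space of $\nu^1(N)$ at
$v\in\nu_p^1(N)$ as $H_v\oplus V_v$. Here $H_v$ consists of the horizontal
lifts $x^h$ of vectors $x\in T_pN$, and $V_v=\nu_p(N)\cap v^\perp$. For
$\eta\in V_v$, let $J_\eta$ be the Jacobi field along $\gamma_v$ with
$J_\eta(0)=0$ and $J_\eta'(0)=\eta$. By \eqref{rigid}, the function
$\langle J_\eta,E_x\rangle$ solves $\phi''+\phi=0$ on $[0,\frac\pi2]$, and its
initial data are zero. So on that interval
\begin{equation}\label{Df}
Df_t(x^h)=\cos t\,E_x(t),\qquad Df_t(\eta)=J_\eta(t),\qquad
\langle J_\eta,E_x\rangle\equiv0 .
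\end{equation}

\begin{lemma}\label{hinge}
Let $v(s)$ be a parallel unit normal field along a geodesic $c(s)$ of $N$, and
put $\Phi(s,t)=\gamma_{v(s)}(t)$.\smallskip

\noindent 1. $\Phi$ is a totally geodesic isometric immersion of
$\mathbb R\times[0,\frac\pi2)$, with the metric $\cos^2t\,ds^2+dt^2$ of
curvature $1$.\smallskip

\noindent 2. The point $q=\Phi(s,\frac\pi2)$ does not depend on $s$. The curve
$W(s)=\gamma_{v(s)}'(\frac\pi2)$ is a unit speed great circle of $U_qM$, and
$W'(s)=-E_{c'(s)}(\frac\pi2)$.
\end{lemma}

\begin{proof}
Pull the metric of $M$ back to $\nu^1(N)\times(0,\frac\pi2)$ by
$(v,t)\mapsto\gamma_v(t)$. By \eqref{Df} and the Gauss Lemma,
$(v,t)\mapsto(\pr v,t)$ is a Riemannian submersion onto $N\times(0,\frac\pi2)$
with the metric $\cos^2t\,g_N+dt^2$. The surface $(v(s),t)$ is a horizontal
lift of the totally geodesic surface $(c(s),t)$, so it is totally geodesic and
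has the same induced metric. This proves Part 1, the case $t=0$ following by
continuity.

Write $E=E_{c'(s)}(t)$, so that $\partial_s\Phi=\cos t\,E$. By Part 1,
\[
\nabla_s\partial_t\Phi=-\sin t\,E,\qquad\nabla_sE=\sin t\,\partial_t\Phi .
\]
By continuity these equations hold at $t=\frac\pi2$. There they say that $q$ is
constant, $W'=-E$, and $W''=-W$.
\end{proof}

Set $f=f_{\pi/2}$ and $Z_v=\{\eta\in V_v\mid J_\eta(\frac\pi2)=0\}$. By
\eqref{Df}, the kernel of $Df$ at $v$ is $H_v\oplus Z_v$.

\begin{lemma}\label{rank}
The number $\ell=\dim Z_v$ is independent of $v$, and $\ell\leq n-1-k$.
\end{lemma}

\begin{proof}
Choose a local unit vector field on $N$. Let $\sigma(v)\in\nu^1(N)$ be the
result of parallel translating $v$ for time $\pi$ along the geodesic of $N$
that this field determines at $\pr v$. Since $W(\pi)=-W(0)$ in Lemma
\ref{hinge}, we have $f_t=f_{\pi-t}\circ\sigma$ for all $t$. Taking
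$t=\frac\pi4$ shows that $\sigma$ is an immersion. Hence $f_t$ is an immersion
for $\frac\pi2<t<\pi$, and $\frac\pi2$ is the only focal time in $(0,\pi)$.

Thus $m+\dim Z_v$ is the number of focal points in $(0,\frac{3\pi}4)$, which is
locally constant by the Index Theorem. If $N$ is a hypersurface, then $Z_v=0$;
otherwise $\nu^1(N)$ is connected. Finally, $\ell\leq\dim V_v=n-1-m$.
\end{proof}

\section{Two Norms on the Focal Directions}\label{norm sect}

The spaces $Z_v$ form a vector bundle $Z$ over the compact manifold $\nu^1(N)$.
It carries the norm $|\eta|=|J_\eta'(0)|$, and also the Euclidean norm
\[
\|\eta\|=\left|J_\eta'\left(\tfrac\pi2\right)\right| .
\]
In this section we show that the two are equal.

Let $Q$ be a component of a fiber $f^{-1}(q)$. By Lemma \ref{rank}, $Q$ is a
closed submanifold of $\nu^1(N)$ with tangent spaces $H_v\oplus Z_v$. In
particular, a parallel normal field that starts in $Q$ stays in $Q$. Define
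\[
w:Q\longrightarrow U_qM,\qquad w(v)=\gamma_v'\left(\tfrac\pi2\right).
\]

\begin{lemma}\label{submersion}
The map $w$ is a local diffeomorphism into a great subsphere of $U_qM$. For the
metric of constant curvature $1$ that it induces on $Q$, the projection
$\pr:Q\to N$ is a Riemannian submersion. The horizontal spaces are the $H_v$,
and the vertical spaces are the $Z_v$ with the norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
By \eqref{Df}, $Dw(x^h)=-E_x(\frac\pi2)$ and $Dw(\eta)=J_\eta'(\frac\pi2)$, and
these vectors are orthogonal. So $w$ is an immersion, and $\pr$ is a Riemannian
submersion as described.

By the Rank Theorem, $f$ maps a neighborhood of $v\in Q$ in $\nu^1(N)$ onto a
submanifold of codimension $m+\ell+1$ through $q$. By the Gauss Lemma, $w$ maps
a neighborhood of $v$ in $Q$ into the unit normal sphere of this submanifold at
$q$. That sphere and $Q$ both have dimension $m+\ell$. The sphere is determined
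by any open piece of it, so it is the same for all $v$ in the connected
manifold $Q$.
\end{proof}

Let $c$ be a geodesic of $N$ with $c(0)=p$, and let $v\in\nu^1_p(N)$. The
parallel field $v(t)$ along $c$ with $v(0)=v$ is a horizontal geodesic in the
manifold $Q$ that contains $v$. Let $L$ be the fiber of $\pr|_Q$ through $v$,
and let $\mathcal J$ be the space of $L$--Jacobi fields of $Q$ along $v(t)$.

Each $J\in\mathcal J$ comes from a family of parallel fields $v_r(t)$ along
geodesics $c_r(t)$ of $N$ that start at $p$. Hence $J=y^h+\eta$, where $y$ is a
normal Jacobi field of $N$ along $c$ with $y(0)=0$, and
$\eta=\nabla^\perp_rv_r$ is a section of $Z$ along $v(t)$. Commuting
derivatives gives
\begin{equation}\label{ode}
\nabla^\perp_t\eta=R^\perp(c',y)\,v(t).
\end{equation}
Both $y$ and $\eta(0)\in Z_v$ can be prescribed freely. The fields with $y=0$
are called \emph{holonomy fields}. They are $\nabla^\perp$--parallel, so their
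values fill out $Z_{v(t)}$ at every time. Consequently, we may prescribe $\eta$
at any one time in place of $0$.

\begin{lemma}\label{rotation}
Given $v_0\in\nu^1_p(N)$ and $\eta_0\in Z_{v_0}$, there is a skew-symmetric
endomorphism $\Omega$ of $\nu_p(N)$ such that $\Omega v_0=\eta_0$ and
\[
\Omega v\in Z_v,\qquad\|\Omega v\|=\|\eta_0\|\qquad
\text{for every }v\in\nu^1_p(N).
\]
\end{lemma}

\begin{proof}
Fix $c$ as above, and let $\tau_t$ be normal parallel translation along
$c|_{[0,t]}$. For $s\in(0,\pi)$, let $\mathcal Y_s$ be the space of Jacobi
fields of $N$ along $c$ that vanish at $0$ and $s$. For $y\in\mathcal Y_s$, put
\[
\Omega_y=-\int_0^s\tau_t^{-1}\circ R^\perp\bigl(c'(t),y(t)\bigr)\circ\tau_t\,dt .
\]
This is a skew-symmetric endomorphism of $\nu_p(N)$.

Take any $v\in\nu_p^1(N)$. The fields $J=y^h+\eta\in\mathcal J$ that vanish at
$s$ are those with $y\in\mathcal Y_s$ and $\eta(s)=0$, and there is exactly one
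for each $y\in\mathcal Y_s$. By \eqref{ode}, it satisfies
\[
J(0)=\Omega_yv\qquad\text{and}\qquad J'(s)=y'(s)^h .
\]
For the second equation, note that $\nabla^\perp_t\eta(s)=0$, and that the
derivative of a field at a zero does not depend on the connection.

Since $Q$ has constant curvature $1$, the field $J$ is $\sin(s-t)$ times a
parallel field of $Q$. Therefore
\begin{equation}\label{length}
\Omega_yv\in Z_v,\qquad\|\Omega_yv\|=\sin s\;|y'(s)| ,
\end{equation}
and $J'(0)=-\cot s\;J(0)$. The last equation shows that $\Omega_yv$ lies in the
$(-\cot s)$--eigenspace of the shape operator of $L\subset Q$ in the direction
$v'(0)$. Conversely, if $a$ is in this eigenspace, then the Jacobi field with
$J(0)=a$ and $J'(0)=-\cot s\;a$ belongs to $\mathcal J$ and vanishes at $s$. So
the eigenspace is exactly $\{\Omega_yv\mid y\in\mathcal Y_s\}$. Every real
number is $-\cot s$ for exactly one $s\in(0,\pi)$, and hence
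\begin{equation}\label{decomp}
Z_v=\bigoplus_{0<s<\pi}\{\Omega_yv\mid y\in\mathcal Y_s\},
\end{equation}
the sum being orthogonal with respect to $\|\cdot\|$.

Now write $\eta_0=\sum_i\Omega_{y_i}v_0$, with $y_i\in\mathcal Y_{s_i}$ and the
$s_i$ distinct, and set $\Omega=\sum_i\Omega_{y_i}$. By \eqref{length} and
\eqref{decomp}, for every $v$ we have $\Omega v\in Z_v$ and
$\|\Omega v\|^2=\sum_i\sin^2s_i\,|y_i'(s_i)|^2$. The right side does not
involve $v$.
\end{proof}

\begin{proposition}\label{norms}
$\|\eta\|=|\eta|$ for every $\eta\in Z$.
\end{proposition}

\begin{proof}
We may assume that $\ell>0$. Let $\mu>0$ be either the maximum or the minimum
of $|\eta|$ on the compact set $\{\eta\in Z\mid\|\eta\|=1\}$. It suffices to
show that $\mu=1$.

Suppose that $\mu$ is attained at $\eta_0\in Z_{v_0}$, where
$v_0\in\nu^1_p(N)$, and take $\Omega$ from Lemma \ref{rotation}. The function
$v\mapsto|\Omega v|^2$ on the sphere $\nu^1_p(N)$ then has the extreme value
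$\mu^2$ at $v_0$. So $\Omega^2v_0=-\mu^2v_0$, and
\[
\beta(t)=e^{t\Omega}v_0=\cos(\mu t)\,v_0+\mu^{-1}\sin(\mu t)\,\eta_0
\]
is a great circle of $\nu^1_p(N)$ with least period $2\pi/\mu$. Since
$\beta'=\Omega\beta\in Z_\beta$, the curve $\beta$ lies in a single $Q$.
Moreover, $\|\beta'\|\equiv1$ and $|\beta'|\equiv\mu$.

We claim that $\beta$ is a geodesic of $Q$. Give $\nu^1(N)$ the auxiliary
metric $G$ in which $x^h+\eta$ has squared length $|x|^2+\mu^{-2}|\eta|^2$.
Parallel translation is isometric on the spheres $\nu^1_p(N)$, so they are
totally geodesic for $G$ (cf.\ \cite[Theorem 9.59]{Be}). Thus $\beta$ is a
$G$--geodesic. For a curve in $Q$ with velocity $x^h+\eta$, the $Q$--energy
minus the $G$--energy is
\[
\frac12\int\bigl(\|\eta\|^2-\mu^{-2}|\eta|^2\bigr)\,dt .
\]
By the choice of $\mu$, this functional does not change sign, and it vanishes
on $\beta$. So its first variation at $\beta$ is zero. The first variation of
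the $G$--energy is also zero for variations with fixed endpoints, and the claim
follows.

By Lemma \ref{submersion}, $w\circ\beta$ is a unit speed great circle of
$U_qM$, so its least period is $2\pi$. On the other hand, $w$ is injective on
$Q\cap\nu^1_p(N)$, because a geodesic is determined by its velocity at one
time. Hence $\beta$ and $w\circ\beta$ have the same least period, and $\mu=1$.
\end{proof}

\begin{remark}
The last paragraph is where orbifolds are excluded. Divide
$\mathbb S^5\subset\mathbb C^3$ by the circle action with weights $(1,a,b)$,
where $a<b$ are coprime positive integers, and let $N=\{z_0=0\}$. The ratio
$\|\eta\|/|\eta|$ then ranges from $a$ to $b$. At these extreme values, with
$\beta$ taken in an orbifold chart, $w\circ\beta$ covers a great circle $a$ or
$b$ times.
\end{remark}

\section{The Geometry of $M$ along $N$}\label{along sect}

We first compute the Jacobi operator along the geodesics of $N$. Lemma
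\ref{hinge} then converts the conjugate points of $N$ into those of $M$.

\begin{proposition}\label{parallel}
Along each geodesic $c$ of $N$, there are parallel orthonormal fields
$Y_1,\dots,Y_\ell$, tangent to $N$ and orthogonal to $c'$, such that
\[
R(y,c')c'=y+3\sum_{i=1}^\ell\langle y,Y_i\rangle Y_i
\]
for every vector $y$ of $M$ orthogonal to $c'$.
\end{proposition}

\begin{proof}
If $y$ is normal to $N$, then $R(y,c')c'=y$ by Part 1 of Lemma \ref{hinge}.
Since $N$ is totally geodesic, it remains to compute the curvature of $N$.

Lift $c$ to a horizontal geodesic $v(t)$ in some $Q$, and work with the metric
and connection of $Q$. Each holonomy field $K$ is $\nabla^\perp$--parallel, so
it has constant length by Proposition \ref{norms}. The vertical part of $K'$ is
obtained by applying the shape operator of the fiber to $K$. That operator is
symmetric, and $\langle K',K\rangle=0$ for all $K$, so it vanishes. Thus $K'$
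is horizontal. Also, $K''=-K$, and differentiating $\langle K',K\rangle=0$
shows that $K'$ and $K$ have the same length.

Let $K_1,\dots,K_\ell$ be an orthonormal basis of holonomy fields. By
polarization, the fields $Y_i=D\pr(K_i')$ are orthonormal. They are orthogonal
to $c'$, and they are parallel because $K_i''$ is vertical. If $Y$ is the
horizontal lift of a unit field $y\perp c'$ tangent to $N$, then
$\langle Y',K_i\rangle=-\langle Y,K_i'\rangle=-\langle y,Y_i\rangle$. So
O'Neill's formula gives $\sec(c',y)=1+3\sum_i\langle y,Y_i\rangle^2$.
\end{proof}

\begin{definition}
A point $p\in M$ is \emph{good} if there is an integer $\ell$, with
$0\leq\ell\leq n-1-k$, such that every geodesic from $p$ has exactly $\ell$
conjugate points in $(0,\pi)$, all of them at time $\frac\pi2$.
\end{definition}

\begin{proposition}\label{good}
Every point $p$ of $N$ is good.
\end{proposition}

\begin{proof}
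By Proposition \ref{parallel}, every geodesic of $N$ has, within $N$, exactly
$\ell$ conjugate points in $(0,\pi)$, all at time $\frac\pi2$.

For $a\in T_pN$ and $b\in\nu_p(N)$, let $\Psi(a,b)\in\nu(N)$ be the parallel
translate of $b$ along $r\mapsto\exp^N_p(ra)$, $0\leq r\leq1$. The map $\Psi$
covers $\exp_p^N$ and is a linear isomorphism on each fiber. So the kernel of
$D\Psi$ at $(a,b)$ has the same dimension as the kernel of $D\exp^N_p$ at $a$.

Let $u=\cos\theta\,x+\sin\theta\,v$, where $x\in T_pN$ and $v\in\nu_p(N)$ are
unit vectors and $0<\theta<\frac\pi2$. The equation
\[
(\cos\rho,\ \sin\rho\cos\theta,\ \sin\rho\sin\theta)
=(\cos t\cos s,\ \cos t\sin s,\ \sin t)
\]
relates two coordinate systems on an open quarter of $\mathbb S^2$. It defines
a diffeomorphism $(\rho,\theta)\mapsto(s,t)$ of $(0,\pi)\times(0,\frac\pi2)$
under which $\rho=\frac\pi2$ corresponds to $s=\frac\pi2$. By Part 1 of Lemma
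\ref{hinge},
\[
\exp_p(\rho u)=\exp^\perp_N\bigl(\Psi(sx,tv)\bigr).
\]
The map $\rho u\mapsto(sx,tv)$ is a local diffeomorphism. So is the normal
exponential map $\exp_N^\perp$, since $t<\frac\pi2$. Hence $\gamma_u$ has
exactly $\ell$ conjugate points in $(0,\pi)$, all at time $\frac\pi2$.

Such $u$ are dense in $U_pM$. Let $u$ now be arbitrary, and let
$\rho\in(0,\pi)$ be a time that is not conjugate along $\gamma_u$. By the Index
Theorem, the number of conjugate points in $(0,\rho)$ is $0$ if
$\rho<\frac\pi2$ and is $\ell$ if $\rho>\frac\pi2$. Since conjugate times are
isolated, the conclusion holds for $u$ as well.
\end{proof}

\section{Local Symmetry}\label{sym sect}

Extremal submanifolds consist of good points. We now show that, conversely,
good points give rise to extremal submanifolds.

\begin{lemma}\label{dual}
Let $p$ be good. Then $h:U_pM\to M$, $h(u)=\gamma_u(\frac\pi2)$, is a
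submersion onto an extremal submanifold $A(p)$, and each $\gamma_u'(\frac\pi2)$
is normal to $A(p)$.
\end{lemma}

\begin{proof}
The map $h$ has constant rank $n-1-\ell\geq k$, and its domain is compact. So
it factors as a submersion onto the space $A(p)$ of components of its fibers,
followed by an immersion. Indeed, along such a component $C$, the germ of the
local image given by the Rank Theorem is locally constant, hence constant. Thus
a neighborhood of $C$ is mapped submersively to an embedded disk. Since $C$ is
compact, a smaller neighborhood is the product of $C$ with a disk, and these
disks are charts that make $A(p)$ a closed, connected manifold.

By the Gauss Lemma, $u\mapsto\gamma_u'(\frac\pi2)$ maps $U_pM$ to
$\nu^1(A(p))$. This map is an immersion, being a restriction of the geodesic
flow, and so it is a local diffeomorphism for dimension reasons. It sends each
$C$ to an open and closed subset of a normal $\ell$--sphere. Therefore every
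unit normal vector of $A(p)$ is of the form $\pm\gamma_u'(\frac\pi2)$.

Under this local diffeomorphism, the map $f_t$ of $A(p)$ becomes
$u\mapsto\gamma_u(\frac\pi2+t)$. As $p$ is good, the latter is an immersion for
$0<|t|<\frac\pi2$. So the focal radius of $A(p)$ is at least $\frac\pi2$, and
equality holds by Theorem \ref{A}.
\end{proof}

\begin{lemma}\label{tangent}
If $z$ is good, then every $u\in U_zM$ is tangent to an extremal submanifold.
\end{lemma}

\begin{proof}
The vector $v=-\gamma_{-u}'(\frac\pi2)$ is normal to $A(z)$, and
$\gamma_v'(\frac\pi2)=u$. Extend it to a parallel field $v(s)$ along any
geodesic $c$ of $A(z)$ that starts at its foot point. Apply Lemma \ref{hinge}
to $A(z)$. Here $q=z$ and $W(0)=u$, so $W'(\frac\pi2)=-u$.

Thus $\gamma_{v(\pi/2)}$ runs from $p=c(\frac\pi2)$ to $z$, and the parallel
field $E=E_{c'(\pi/2)}$ along it satisfies $E(\frac\pi2)=u$. By \eqref{rigid},
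$\sin t\,E$ is a normal Jacobi field on $[0,\frac\pi2]$. It vanishes at $p$ and
equals $u$ at $z$. The point $p$ lies on $A(z)$, so it is good by Proposition
\ref{good}, and the field $\sin t\,E$ shows that $u$ is tangent to $A(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{C}]
By Theorem \ref{A}, $N$ is totally geodesic, and we may replace it by an
extremal component. By Proposition \ref{good}, $M$ has a good point $z$.
Extremal submanifolds are closed and totally geodesic, so Lemma \ref{tangent}
shows that each geodesic from $z$ lies in one. These geodesics cover $M$. Hence
every point of $M$ is good, by Proposition \ref{good} again.

A second application of Lemma \ref{tangent} now shows that every geodesic
$\gamma$ of $M$ lies in an extremal submanifold. By Proposition \ref{parallel},
the operator $R(\cdot,\gamma')\gamma'$ on $\gamma'^\perp$ is parallel, and its
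eigenvalues belong to $\{1,4\}$. It follows that $|J(-t)|=|J(t)|$ for every
Jacobi field with $J(0)=0$. So the geodesic reflection at each point is a local
isometry, that is, $M$ is locally symmetric.

We also have $1\leq\sec\leq4$, and the value $1$ occurs by \eqref{rigid}.
Cartan's classification now gives Theorem \ref{B}. If $N$ is a hypersurface
with unit normal $v$, then by \eqref{rigid} every plane containing $v$ has
curvature $1$. Among the spaces in Theorem \ref{B}, only the unit sphere has
such a vector.
\end{proof}

\end{document}
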